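\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rK}{{\rm K}}
\newcommand{\hE}{\hat{\mathbb E}}
\newcommand{\hPi}{\hat\Pi}
\newcommand{\Pe}{\psi_{\rm Eve}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\begin{document}

\title[Williams' decomposition for general superprocesses]{Williams'
decomposition for general superprocesses and simultaneous extinction
for populations with non-neutral mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}


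\begin{abstract}
We decompose a superprocess along the ancestral lineage of a last
individual alive. The branching mechanism may depend on the position
and may be non-local. The only assumption is that finitely many
individuals of a given generation have descendants close to the
extinction time. This assumption is necessary when the extinction
probabilities are continuous in time. We do not require such
continuity, and we show that it can fail even for a local mechanism
satisfying Grey's condition uniformly. The last individual is then not
unique. For multitype continuous state branching processes, we deduce
the probability that an Eve-population and its non-neutral mutants die
out together. For two types, an integral test decides whether this
probability is positive.
\end{abstract}

\maketitle

\section{Introduction}

We study a population modelled by a superprocess $X=(X_t,t\ge0)$ on a
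space $E$ of positions or types. Let $\P_\mu$ be its law when $X_0=\mu$,
let $H$ be its extinction time, and set
\[
v_t(x)=-\log \P_{\delta_x}(H\le t)\in[0,\infty].
\]
A Williams' decomposition, named after \cite{w}, describes $X$ given
$\{H=h\}$. It consists of a spine, which is the ancestral lineage of the
last individual alive, and of sub-populations grafted on the spine and
conditioned to die by time $h$.

Abraham and Delmas \cite{ad} proved such a decomposition for the L\'evy
continuum random tree, and hence for (sub)critical continuous state
branching processes (CB) under Grey's condition. They also decomposed
the two-type CB formed by an Eve-population and its neutral irreversible
mutants, and computed the probability that the Eve-population lasts
until time $H$. Neutrality matters there, since it makes the total mass
a one-type CB. Delmas and H\'enard \cite{dh} treated quadratic branching
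mechanisms which depend smoothly on the position. The most general
result we know of is due to Ren, Song and Zhang \cite{rsz}. It deals with
\emph{local} branching mechanisms under two assumptions:
\begin{itemize}
\item[(H1)] $\sup_x v_t(x)<\infty$ for all $t>0$, and $v_t(x)\to0$ as
$t\to\infty$;
\item[(H2)] $\partial_tv_t(x)$ exists, and is bounded in $x$, locally
uniformly in $t>0$.
\end{itemize}
The derivative in (H2) enters the very definition of their spine.
Locality excludes birth events which create a positive mass of another
type, and these occur already in \cite{ad}.

We remove locality and (H2), and we replace (H1) by the following
condition on $\P_\mu$. Here $\nu(f)=\int f\,d\nu$.
\begin{itemize}
\item[(R)] For every $s>0$, a.s. on $\{s<H<\infty\}$, there is
$t\in(0,H-s)$ such that $X_s(v_t)<\infty$.
\end{itemize}
Given $X_s$, the number of individuals at time $s$ with descendants at
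time $s+t$ is Poisson with mean $X_s(v_t)$. So (R) says that finitely
many of them have descendants close to time $H$. It holds for all $\mu$
as soon as each $v_t$ is bounded. It allows $X$ to be supercritical, and
$v_t$ to be unbounded or infinite.

Without (H2), several lineages may reach the height $H$. We therefore
follow the leftmost one: the sub-populations on its left die strictly
before $H$, while those on its right may die at time $H$. The
decomposition is stated in Theorem \ref{theo:W}. The next result
summarizes its range of validity.

\begin{theo}\label{theo:main}
Let $X$ be a superprocess with a branching mechanism of the general form
\eqref{eq:psi}, local or not, started from a finite measure $\mu\neq0$.
\begin{itemize}
\item[(i)] Under {\rm (R)}, the Williams' decomposition of Theorem
\ref{theo:W} holds on $\{H<\infty\}$.
\item[(ii)] Suppose that, for all $x$, $t\mapsto v_t(x)$ is continuous
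on the interval where it is finite. Then the decomposition holds if and
only if {\rm (R)} does, and all the grafts die strictly before $H$. This
continuity is automatic if the spatial motion has transition densities
and {\rm (R)} holds for every $\delta_x$.
\item[(iii)] There is a superprocess with a local critical branching
mechanism which satisfies {\rm (H1)} and whose extinction time has an
atom $h$. On $\{H=h\}$, the number of individuals at time $s$ whose
progeny lasts until $H$ tends to infinity in probability as
$s\uparrow h$.
\end{itemize}
\end{theo}

Let us write the decomposition in full for multitype CB. Take $E$
finite and no spatial motion. For $i\in E$ and $\lambda\in\R_+^E$, let
\[
\psi_i(\lambda)=\alpha_i\lambda_i+\beta_i\lambda_i^2
-\sum_{j\ne i}\eta_{ij}\lambda_j
+\int_{\R_+^E}\pi_i(d\ell)\left(\expp{-\ell\cdot\lambda}-1+\ell_i\lambda_i\right),
\]
where $\alpha_i\in\R$, $\beta_i,\eta_{ij}\ge0$ and
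$\int\pi_i(d\ell)(|\ell|\wedge|\ell|^2+\sum_{j\ne i}\ell_j)<\infty$. Let
$\psi_{ii}$ be the restriction of $\psi_i$ to the $i$-th axis. We assume
Grey's condition for each type, as in \cite{cm}:
\begin{equation}\label{eq:grey}
\psi_{ii}\text{ is eventually positive and }
\int^\infty\frac{dz}{\psi_{ii}(z)}<\infty,\qquad i\in E.
\end{equation}
Then $v(t)=(v_t(i),i\in E)$ is finite, and
$w_i(t)=-\partial_tv_t(i)=\psi_i(v(t))$ is positive (Section
\ref{sec:prelim}).

Fix $x\in\R_+^E\setminus\{0\}$ and $h>0$. Let $(\xi_r,r<h)$ be the
inhomogeneous Markov chain which starts from $i$ with probability
$x_iw_i(h)/(x\cdot w(h))$ and which, at time $r$, jumps from $i$ to
$j\ne i$ with a mark $\ell$ at rate
\begin{equation}\label{eq:rate}
\frac{w_j(h-r)}{w_i(h-r)}\left[\eta_{ij}\,\delta_0(d\ell)
+\ell_j\,\expp{-\ell\cdot v(h-r)}\pi_i(d\ell)\right].
\end{equation}
We call nodes the pair $(0,x)$, the marked jump times $(r,\ell)$ of
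$\xi$, and the atoms of a Poisson measure with intensity
$\ell_{\xi_r}\expp{-\ell\cdot v(h-r)}\pi_{\xi_r}(d\ell)\,dr$. At each node
$(r,\ell)$ we start an independent process with law
$\P_\ell(\,\cdot\,|H<h-r)$. We also start processes according to a Poisson
measure with intensity $2\beta_{\xi_r}dr\,\N_{\xi_r}[dX;H<h-r]$, where
$\N_i$ is the canonical measure for type $i$. Let $Z$ be the sum of all
these processes.

\begin{theo}\label{theo:multi}
Under \eqref{eq:grey}, the law of $Z$ is a version of the law of $X$
under $\P_x(\,\cdot\,|H=h)$.
\end{theo}

Let $\ca\subset E$ be a set of Eve-types, in the sense that $\psi_i$
does not depend on $(\lambda_j,j\in\ca)$ when $i\notin\ca$. Let $H_\ca$
be the extinction time of $X(\ca)$.

\begin{cor}[Probability of simultaneous extinction]\label{cor:sim}
Under \eqref{eq:grey}, for almost every $h>0$, $\P_x(H_\ca=h|H=h)$ is
the probability that $\xi$ stays in $\ca$ during $[0,h)$. For a single
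Eve-type, $\ca=\{0\}$, it equals
\begin{equation}\label{eq:sim}
\frac{x_0w_0(h)}{x\cdot w(h)}\,
\exp\Big(-\int_0^h\sum_{j\ne0}|\partial_j\psi_0(v(t))|\,
\frac{w_j(t)}{w_0(t)}\,dt\Big).
\end{equation}
\end{cor}

The model of \cite{ad} is the case $E=\{0,1\}$, $x_1=0$,
$\psi_0(\lambda)=\Pe(\lambda_0)-\phi(\lambda_1)$ and
$\psi_1(\lambda)=(\Pe-\phi)(\lambda_1)$. Both coordinates of $v$ are then
equal to one function $c$, and \eqref{eq:sim} becomes the formula
$\exp(-\int_0^h\phi'(c(t))dt)$ of \cite[Corollary 1.3]{ad}. That quantity
is always positive. Without neutrality, \eqref{eq:sim} may vanish. For
two types we can tell exactly when, in terms of the one-type functions
$c_i$ defined by $\int_{c_i(t)}^\infty dz/\psi_{ii}(z)=t$.

\begin{theo}\label{theo:test}
Let $E=\{0,1\}$, $\ca=\{0\}$ and $x_0>0$, and assume \eqref{eq:grey}.
Then $\P_x(H_\ca=H<\infty)>0$ if and only if
\begin{equation}\label{eq:test}
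\int_{0+}\frac{dt}{c_0(t)}\left[\eta_{01}c_1(t)+\int\pi_0(d\ell)\,
(1+\ell_0c_0(t))\,\expp{-\ell_0c_0(t)}\big(1-\expp{-\ell_1c_1(t)}\big)\right]<\infty.
\end{equation}
\end{theo}

For instance, let $\psi_0(\lambda)=\lambda_0^a-\lambda_1$ and
$\psi_1(\lambda)=\lambda_1^b$ with $a,b\in(1,2]$. The integrand is a
multiple of $t^{1/(a-1)-1/(b-1)}$, so simultaneous extinction is possible
exactly when $b>2-1/a$.

Several ingredients of the proof come from earlier work. The leftmost
highest lineage was used for Galton--Watson trees by Geiger and Kersting
\cite{gk}. The uniform splitting of the nodes between the two sides of
the spine appears in \cite[Theorem 3.3]{ad}. Spines which jump at
non-local branching events appear in the martingale changes of measure of
\cite{kp,rsy}. We combine these ideas in an exact formula for
\emph{differences} of Laplace functionals (Lemma \ref{lem:two}), which
replaces the differentiation in $h$ performed in \cite{rsz}. As in
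\cite{rsz}, our identities concern the finite-dimensional marginals of
$X$; we do not construct an exploration process. When $v$ has jumps, we
prove that (R) is sufficient but make no claim of necessity.

Section \ref{sec:not} introduces the superprocess, the spine and the
grafts. The decomposition is proved in Section \ref{sec:Will}. Section
\ref{sec:last} discusses the existence and uniqueness of the last
individual and completes the proof of Theorem \ref{theo:main}. Sections
\ref{sec:multi} and \ref{sec:test} deal with multitype CB.

\section{Notations}\label{sec:not}

\subsection{The superprocess}
Let $E$ be a Polish space, $\cm$ the space of finite measures on $E$, and
$\cb_+$ the set of bounded non-negative Borel functions, with the
supremum norm. The spatial motion $\xi$ is a Borel right process on $E$
with lifetime $\zeta$, whose paths are c\`adl\`ag on $[0,\zeta)$. Its law
is $\Pi_x$, or $\Pi_{r,x}$ when it starts at time $r$. All functions
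vanish at the cemetery point. The branching mechanism is
\begin{multline}\label{eq:psi}
\psi(x,f)=\alpha(x)f(x)+\beta(x)f(x)^2-\eta(x,f)\\
+\int_\cm\pi(x,d\nu)\left(\expp{-\nu(f)}-1+\nu(\{x\})f(x)\right).
\end{multline}
Here $\alpha$ and $\beta\ge0$ are bounded Borel functions, $\eta$ is a
bounded kernel on $E$, and $\pi$ is a kernel from $E$ to
$\cm\setminus\{0\}$ such that
\[
\sup_x\int\pi(x,d\nu)\left[\nu(1)\wedge\nu(1)^2+\nu(E\setminus\{x\})\right]<\infty.
\]
The mechanism is local if $\eta=0$ and $\pi(x,\cdot)$ is carried by the
multiples of $\delta_x$.

We use the following facts from \cite[Chapters 2 and 5]{li}. The
superprocess $X$ is a right-continuous Markov process in $\cm$ with $0$
as a trap. Let $0<t_1<\dots<t_p\le s$ and $f_1,\dots,f_p\in\cb_+$. If $X$
starts from $\mu$ at time $r<s$, then
$\exp(-\sum_{t_i>r}X_{t_i}(f_i))$ has mean $\expp{-\mu(u_r)}$, where $u$
is the unique bounded non-negative solution of
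\begin{equation}\label{eq:u}
u_r(x)+\Pi_{r,x}\left[\int_r^s\psi(\xi_t,u_t)\,dt\right]
=\Pi_{r,x}\Big[\sum_{t_i>r}f_i(\xi_{t_i})\Big],\qquad 0\le r<s.
\end{equation}
In particular $\E_\mu[\expp{-X_t(f)}]=\expp{-\mu(V_tf)}$ for a semigroup
$(V_t)$, and $\|V_tf\|\le\expp{Ct}\|f\|$ for some constant $C$. We write
$(\cf_s)$ for the filtration of $X$.

\subsection{The canonical measures}
Let $d_t(x)$ be the decreasing limit of $V_t\lambda(x)/\lambda$ as the
constant $\lambda$ tends to infinity, and let
$E_0=\{x;\ d_t(x)=0\text{ for all }t>0\}$. For $x\in E_0$ there is a
$\sigma$-finite measure $\N_x$ on right-continuous paths $(X_t,t>0)$
trapped at $0$, which is Markov with the transitions of the superprocess
and satisfies
\begin{equation}\label{eq:N}
\N_x\Big[1-\exp\Big(-\sum_iX_{t_i}(f_i)\Big)\Big]=u_0(x),
\end{equation}
see \cite[Section 8.4]{li}. We set $\N_x=0$ for $x\notin E_0$. This
convention is harmless, thanks to the next lemma.

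\begin{lem}\label{lem:E0}
For every $x$, $\Pi_x$-a.s., for almost every $r<\zeta$, we have
$\beta(\xi_r)=0$ or $\xi_r\in E_0$.
\end{lem}

\begin{proof}
We have $\psi(y,f)\ge\beta(y)f(y)^2-C\|f\|$. So \eqref{eq:u} gives
\[
\int_0^t\Pi_x\left[\beta(\xi_r)\,(V_{t-r}\lambda(\xi_r))^2\right]dr\le C_t\lambda .
\]
Divide by $\lambda^2$ and let $\lambda\to\infty$. We get that a.s., for
almost every $r$, $\beta(\xi_r)d_{t-r}(\xi_r)=0$ for all rational $t>r$.
Finally $d_t(y)=0$ implies $d_{t+t'}(y)=0$, because
$V_{t+t'}\lambda\le V_t(\expp{Ct'}\lambda)$.
\end{proof}

\subsection{The extinction time}
Let $H=\inf\{t>0;X_t=0\}$. We have
$v_t=\lim_{\lambda\to\infty}V_t\lambda$ and
$\P_\nu(H\le t)=\expp{-\nu(v_t)}$. The function $t\mapsto v_t(x)$ is
non-increasing and right-continuous, with left limits $v_{t-}(x)$. By the
Markov property, $V_s(v_t\wedge n)$ increases to $v_{s+t}$ as
$n\to\infty$. We set
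\[
t_*(\nu)=\inf\{t>0;\ \nu(v_t)<\infty\}\in[0,\infty].
\]
Dominated convergence gives
\begin{equation}\label{eq:H<t}
\P_\nu(H<t)=\expp{-\nu(v_{t-})}\qquad\text{for }t>t_*(\nu).
\end{equation}
Let $n_x$ be the measure on $(t_*(\delta_x),\infty)$ defined by
$n_x((t,t'])=v_t(x)-v_{t'}(x)$.

Condition (R) means that, for all $s>0$,
\begin{equation}\label{eq:R}
H-s>t_*(X_s)\qquad\P_\mu\text{-a.s. on }\{s<H<\infty\}.
\end{equation}
Call $\nu$ \emph{regular} if $\nu(v_t)=\infty$ for every real $t$ with
$0<t\le t_*(\nu)$. If $0<t_*(\nu)<\infty$, then
$\P_\nu(H\le t_*(\nu))=\exp(-\nu(v_{t_*(\nu)}))$. Hence \eqref{eq:R} holds
if and only if $X_s$ is a.s. regular.

\subsection{The spine and the grafts}\label{sec:grafts}
Consider the kernel from $E$ to $\cm\times E$ given by
\[
\Gamma(x;d\nu,dy)=\delta_0(d\nu)\,\eta(x,dy)+\pi(x,d\nu)\,\ind_{\{y\ne x\}}\nu(dy).
\]
Its total mass $\gamma(x)$ is bounded. Under $\hPi_x$, the process $\xi$
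moves as under $\Pi_x$ but is interrupted at rate $\gamma(\xi_r)$. When
it is interrupted at a position $z$, we draw $(\nu,y)$ according to
$\Gamma(z;\cdot)/\gamma(z)$, record the mark $\nu$, and start afresh from
$y$. Let $(r_k,\nu_k)$ be the successive interruption times and marks.
The \emph{spine} is the marked path $\omega=(\xi,(r_k,\nu_k)_k)$. On
$\{s<\zeta\}$, its restriction $\omega_{|s}$ to $[0,s]$ takes values in a
standard Borel space $\Omega_s$. Lemma \ref{lem:E0} holds under $\hPi_x$,
since it applies between interruptions. For a local mechanism,
$\hPi_x=\Pi_x$.

For $\nu\in\cm$, we define a law on pairs of paths by
\[
\rK_\nu=\int_0^1d\theta\;\P_{\theta\nu}\otimes\P_{(1-\theta)\nu}.
\]
The first path of a pair is grafted on the left of the spine and the
second one on the right. Given $\omega$, the \emph{free grafts} consist of
the following independent elements:
\begin{itemize}
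\item[(a)] on each side, the atoms $(r,X)$ of a Poisson measure with
intensity $\beta(\xi_r)\,dr\,\N_{\xi_r}[dX]$;
\item[(b)] the atoms $(r,X,X')$ of a Poisson measure with intensity
\[
dr\int\pi(\xi_r,d\nu)\,\nu(\{\xi_r\})\,\rK_\nu(dX,dX');
\]
\item[(c)] for each $k$, a pair with law $\rK_{\nu_k}$, grafted at time
$r_k$;
\item[(d)] a pair with law $\rK_\mu$, grafted at time $0$.
\end{itemize}
Let $L_t$ (resp. $R_t$) be the sum of $X_{t-r}$ over the paths $X$ grafted
on the left (resp. right) at times $r<t$, and let $Y=L+R$. We write
$\hE_\mu$ for the integral over the spine, under $\int\mu(dx)\hPi_x$, and
over the free grafts. We also set
\[
W_s=\ind_{\{s<\zeta\}}\exp\int_0^s(\gamma-\alpha)(\xi_r)\,dr.
\]

Fix $h>0$. A path $X$ grafted at time $r$ is \emph{$h$-allowed} if it lies
on the left and $r+H(X)<h$, or if it lies on the right and
$r+H(X)\le h$. For $t>0$ and $s<h$, put
\begin{align*}
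e_t(\nu)&=\rK_\nu\big(H(X)<t,\ H(X')\le t\big),\\
\kappa_t(x)&=\alpha(x)-\gamma(x)+\beta(x)\big(\N_x[H\ge t]+\N_x[H>t]\big)\\
&\qquad+\int\pi(x,d\nu)\,\nu(\{x\})(1-e_t(\nu)),\\
D^h_s&=\ind_{\{s<\zeta\}}\exp\Big(-\int_0^s\kappa_{h-r}(\xi_r)\,dr\Big)
\prod_{r_k\le s}e_{h-r_k}(\nu_k),
\end{align*}
with $0\cdot\infty=0$. Let $C^h_s$ be the event that all the paths grafted
during $[0,s]$ are $h$-allowed. By construction,
\begin{equation}\label{eq:D}
e_h(\mu)D^h_s=W_s\;{\rm Prob}(C^h_s\,|\,\omega).
\end{equation}
The \emph{$h$-conditioned grafts} are obtained by restricting the
intensities in (a) and (b) to $h$-allowed paths, and by conditioning the
pairs in (c) and (d) to be $h$-allowed. When \eqref{eq:D} is positive,
those attached during $[0,s]$ are distributed as the free grafts given
$\omega$ and $C^h_s$. We denote by $Z$ the process $L+R$ built from the
$h$-conditioned grafts.

\section{Williams' decomposition}\label{sec:Will}

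\begin{theo}[Williams' decomposition]\label{theo:W}
Let $\mu\in\cm\setminus\{0\}$ and assume {\rm (R)}.
\begin{itemize}
\item[(i)] There is a unique measure $\Q_\mu$ on the pairs $(h,\omega)$,
with $h\in(0,\infty)$ and $\omega$ a spine indexed by $[0,h)$, such that
for all $s>0$ and all measurable $F\ge0$,
\begin{multline}\label{eq:Q}
\Q_\mu\left[F(\omega_{|s},h);\,h>s\right]\\
=\int\mu(dx)\,\hPi_x\left[\int n_{\xi_s}(dt)\,F(\omega_{|s},s+t)\,
e_{s+t}(\mu)\,D^{s+t}_s\right].
\end{multline}
\item[(ii)] Given $(h,\omega)$ under $\Q_\mu$, let $Z$ be the sum of the
$h$-conditioned grafts along $\omega$. Then $((Z_t,t>0),h)$ has the same
finite-dimensional marginals as $((X_t,t>0),H)$ under
$\P_\mu(\,\cdot\,;H<\infty)$.
\item[(iii)] Suppose that $\mu=\delta_x$ and that $v_t(x)<\infty$ for all
$t>0$. Then {\rm (i)} and {\rm (ii)} hold with $\N_x$ in place of
$\P_\mu$, once the factor $e_{s+t}(\mu)$ and the pair {\rm (d)} are
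removed.
\end{itemize}
\end{theo}

Formula \eqref{eq:Q} gives the joint law of the spine and of its length,
and for this reason no density is needed. In the absence of atoms, the
two sides of the spine can be merged.

\begin{cor}\label{cor:diffuse}
Suppose that all the measures $n_x$ are diffuse. Then {\rm (i)} and
{\rm (ii)} of Theorem \ref{theo:W} hold if and only if {\rm (R)} holds. In
that case, \eqref{eq:Q} is valid with $e_t(\nu)$ replaced by
$\expp{-\nu(v_t)}$ and $\kappa_t(x)$ replaced by
\[
\alpha(x)-\gamma(x)+2\beta(x)v_t(x)
+\int\pi(x,d\nu)\,\nu(\{x\})\big(1-\expp{-\nu(v_t)}\big).
\]
Moreover, given $(h,\omega)$, the process $Z$ is obtained by grafting
independently:
\begin{itemize}
\item the atoms of a Poisson measure with intensity
$2\beta(\xi_r)dr\,\N_{\xi_r}[dX;H<h-r]$;
\item a path with law $\P_\nu(\,\cdot\,|H<h-r)$ at each node $(r,\nu)$.
\end{itemize}
The nodes are $(0,\mu)$, the pairs $(r_k,\nu_k)$, and the atoms of a
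Poisson measure with intensity
$\nu(\{\xi_r\})\expp{-\nu(v_{h-r})}\pi(\xi_r,d\nu)\,dr$.
\end{cor}

For a local mechanism under (H1) and (H2), we have
$n_x(dt)=-\partial_tv_t(x)\,dt$, and we recover the conditional laws found
in \cite{rsz}. We prove Theorem \ref{theo:W} and Corollary
\ref{cor:diffuse} in the remainder of this section.

\subsection{A two-sided formula}
Let $G\ge0$ be a bounded functional of the spine and of the grafts, both
observed up to time $s$. For $f\ge g$ in $\cb_+$, we set
\[
T_s(G;f,g)=\hE_\mu\left[G\,W_s\,\expp{-L_s(f)-R_s(g)}\,(f-g)(\xi_s)\right].
\]
The next lemma does not use (R). Formula \eqref{eq:bias} is the usual
size-biasing formula; see \cite[Section 4]{rsz} for the local case.

\begin{lem}\label{lem:two}
Let $0<s<s'$ and $f\ge g$ in $\cb_+$. Let $A\ge0$ be a bounded measurable
functional of a path indexed by $(0,s]$, and $F\ge0$ a bounded measurable
function of $\omega_{|s}$. Then
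\begin{align}
T_s(A(Y);f,g)&=\E_\mu\left[A(X)\big(\expp{-X_s(g)}-\expp{-X_s(f)}\big)\right],
\label{eq:two}\\
\hE_\mu\left[W_sA(Y)f(\xi_s)\right]&=\E_\mu\left[A(X)X_s(f)\right],
\label{eq:bias}\\
T_{s'}(F;f,g)&=T_s(F;V_{s'-s}f,V_{s'-s}g).\label{eq:flow}
\end{align}
\end{lem}

\begin{proof}
First take $A(X)=\exp(-\sum_iX_{t_i}(f_i))$ with $t_i\le s$. Let $u^f$
(resp. $u^g$) solve \eqref{eq:u} with the additional function $f$ (resp.
$g$) at time $s$. Set $k_r=u^f_r-u^g_r$ and
\begin{align*}
\varepsilon_r(\nu)&=\int_0^1\expp{-\theta\nu(u_r^f)-(1-\theta)\nu(u_r^g)}\,d\theta,\\
\rho_r(x)&=\alpha(x)+\beta(x)(u^f_r+u^g_r)(x)
+\int\pi(x,d\nu)\,\nu(\{x\})(1-\varepsilon_r(\nu)),\\
\Gamma_rk(x)&=\int\Gamma(x;d\nu,dy)\,\varepsilon_r(\nu)\,k(y),\\
M_{r,t}&=\exp\Big(\int_r^t(\gamma-\rho_z)(\xi_z)\,dz\Big)
\prod_{r<r_j\le t}\varepsilon_{r_j}(\nu_j).
\end{align*}
The function $\rho$ and the kernels $\Gamma_r$ are bounded. We have
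\begin{equation}\label{eq:diff}
\expp{-\nu(u^g_r)}-\expp{-\nu(u^f_r)}=\varepsilon_r(\nu)\,\nu(k_r),
\end{equation}
and therefore $\psi(\cdot,u^f_r)-\psi(\cdot,u^g_r)=\rho_rk_r-\Gamma_rk_r$.
By \eqref{eq:u}, $k$ solves the linear equation
\begin{equation}\label{eq:lin}
k_r(x)+\Pi_{r,x}\left[\int_r^s(\rho_tk_t-\Gamma_tk_t)(\xi_t)\,dt\right]
=\Pi_{r,x}[(f-g)(\xi_s)].
\end{equation}
Now let $\hat k_r(x)=\hPi_{r,x}[M_{r,s}\,(f-g)(\xi_s)]$, which is bounded.
Decomposing at the first interruption, we get
\[
\hat k_r(x)=\Pi_{r,x}\left[\expp{-\int_r^s\rho_z(\xi_z)dz}(f-g)(\xi_s)
+\int_r^s\expp{-\int_r^t\rho_z(\xi_z)dz}\,\Gamma_t\hat k_t(\xi_t)\,dt\right].
\]
By the Feynman--Kac formula, $\hat k$ also solves \eqref{eq:lin}.
Gronwall's lemma gives $\hat k=k$.

Under $\rK_\nu$, a pair grafted at time $r$ contributes to
$A(Y)\expp{-L_s(f)-R_s(g)}$ a factor with mean $\varepsilon_r(\nu)$. The
exponential formula for Poisson measures, \eqref{eq:N} and Lemma
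\ref{lem:E0} then give, on $\{s<\zeta\}$,
\begin{equation}\label{eq:cond}
W_s\,\hE_\mu\left[A(Y)\expp{-L_s(f)-R_s(g)}\,\big|\,\omega\right]
=\varepsilon_0(\mu)\,M_{0,s}.
\end{equation}
Taking $A=1$ and letting $f=g$ decrease to $0$ through constants, we see
that $Y_s$ is a.s. a finite measure. Integrating \eqref{eq:cond} against
$(f-g)(\xi_s)$, we get $T_s(A(Y);f,g)=\varepsilon_0(\mu)\mu(k_0)$. By
\eqref{eq:diff}, this is the right-hand side of \eqref{eq:two}. Both sides
of \eqref{eq:two} are finite measures as functions of $A$, so the identity
extends to all $A$.

To get \eqref{eq:bias}, apply \eqref{eq:two} to the pair $(\lambda f,0)$,
divide by $\lambda$ and let $\lambda\downarrow0$.

For \eqref{eq:flow}, use \eqref{eq:cond} at time $s'$ with $A=1$, so that
$u^f_r=V_{s'-r}f$. The Markov property of the spine at time $s$ and the
equality $\hat k=k$ give
\[
T_{s'}(F;f,g)=\varepsilon_0(\mu)\int\mu(dx)\,
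\hPi_x\left[F\,M_{0,s}\,(V_{s'-s}f-V_{s'-s}g)(\xi_s)\right].
\]
By the semigroup property and \eqref{eq:cond} at time $s$, this is the
right-hand side of \eqref{eq:flow}.
\end{proof}

\subsection{Slicing the extinction time}
We now assume (R) and fix $s>0$. Formula \eqref{eq:bias} with $f=1$ shows
that $Y_s$ is regular a.e. on $\{s<\zeta\}$. Applying it with
$f=\ind_{\{v_t=\infty\}}$ and $A(X)=\ind_{\{X_s(v_t)<\infty\}}$, for
rational $t$, we also get
\begin{equation}\label{eq:t*}
t_*(\delta_{\xi_s})\le t_*(Y_s)\qquad\text{a.e. on }\{s<\zeta\}.
\end{equation}
For $0<a<b$, we set
\[
\Lambda^s_{a,b}(G)=\hE_\mu\left[G\,W_s\int_{(a,b]}n_{\xi_s}(dt)\,
\expp{-L_s(v_{t-})-R_s(v_t)}\right].
\]
As $Y_s$ is regular, the exponential vanishes unless $t>t_*(Y_s)$.

Let $(f^n_t,\ t\in[a,b],\ n\ge1)$ be any family in $\cb_+$ which is
non-increasing in $t$ and increases to $v_t$ as $n\to\infty$. With
$t_i=a+i(b-a)/m$, we set
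\[
S_{m,n}(G)=\sum_{i=1}^mT_s(G;f^n_{t_{i-1}},f^n_{t_i}).
\]
When $G=A(Y)$, this sum telescopes by \eqref{eq:two}. So the Markov
property of $X$ gives, for every $m$,
\begin{equation}\label{eq:tele}
\lim_{n\to\infty}S_{m,n}(A(Y))=\E_\mu[A(X);\ a<H-s\le b].
\end{equation}

\begin{lem}\label{lem:slice}
For $0\le G\le1$, we have
$\displaystyle\lim_{m\to\infty}\limsup_{n\to\infty}
|S_{m,n}(G)-\Lambda^s_{a,b}(G)|=0$.
\end{lem}

\begin{proof}
\emph{Step 1: lower bound.} For $t\in(t_{i-1},t_i]$, write
$\underline t=t_{i-1}$ and $\bar t=t_i$. By \eqref{eq:t*} and Fatou's
lemma,
\[
\liminf_nS_{m,n}(G)\ge\hE_\mu\left[G\,W_s\int_{(a,b]}n_{\xi_s}(dt)\,
\ind_{\{\underline t>t_*(Y_s)\}}\,
\expp{-L_s(v_{\underline t})-R_s(v_{\bar t})}\right].
\]
We have $\underline t<t\le\bar t$, and both bounds tend to $t$ as
$m\to\infty$. If $t>t_*(Y_s)$, dominated convergence gives
$L_s(v_{\underline t})\to L_s(v_{t-})$ and $R_s(v_{\bar t})\to R_s(v_t)$.
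Using Fatou's lemma again, we obtain
\begin{equation}\label{eq:fatou}
\liminf_m\,\liminf_nS_{m,n}(G)\ge\Lambda^s_{a,b}(G).
\end{equation}

\emph{Step 2: no mass is lost.} Let $G_0=\ind_{\{t_*(Y_s)<a\}}$ and
$B=\{v_a>p\}$, where $p>0$. For $G=G_0\ind_{\{\xi_s\notin B\}}$, the
convergences of Step 1 are dominated, because the increments at $\xi_s$
add up to at most $p$. Thus
\[
\lim_m\lim_nS_{m,n}(G_0\ind_{\{\xi_s\notin B\}})
=\Lambda^s_{a,b}(G_0\ind_{\{\xi_s\notin B\}})\le\Lambda^s_{a,b}(1).
\]
On $\{\xi_s\in B\}$, replacing each $f^n_t$ by $f^n_t\ind_B$ increases the
exponential factor and does not change the increments at $\xi_s$. So
\eqref{eq:two} gives
\begin{align*}
S_{m,n}(G_0\ind_{\{\xi_s\in B\}})
&\le\sum_{i=1}^mT_s(G_0;f^n_{t_{i-1}}\ind_B,f^n_{t_i}\ind_B)\\
&\le\E_\mu\left[1-\expp{-X_s(v_a\ind_B)};\ t_*(X_s)<a\right].
\end{align*}
The last term does not depend on $(m,n)$. It tends to $0$ as
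$p\to\infty$, since $X_s(v_a)<\infty$ when $t_*(X_s)<a$. With
\eqref{eq:tele}, we deduce that
\[
\Lambda^s_{a,b}(1)\ge\P_\mu\big(t_*(X_s)<a<H-s\le b\big).
\]
Apply this inequality to each interval $(t_{i-1},t_i]$, sum over $i$ and
let $m\to\infty$. Thanks to \eqref{eq:R}, we get
$\Lambda^s_{a,b}(1)\ge\P_\mu(a<H-s\le b)$. The converse inequality follows
from \eqref{eq:tele} and \eqref{eq:fatou}.

\emph{Step 3: upper bound.} By Step 2,
$\lim_nS_{m,n}(1)=\Lambda^s_{a,b}(1)<\infty$ for all $m$. Hence
\eqref{eq:fatou} applied to $1-G$ gives
$\limsup_m\limsup_nS_{m,n}(G)\le\Lambda^s_{a,b}(G)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:W}}
Condition on the spine and on the free grafts up to time $s<\zeta$. After
time $s$, the grafted paths evolve as independent superprocesses. We
claim that the conditional probability of $C^{s+t}_s$ is
\begin{equation}\label{eq:C}
\expp{-L_s(v_{t-})-R_s(v_t)}.
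\end{equation}
If $t>t_*(Y_s)$, this follows from \eqref{eq:H<t}, applied to each graft
on the left. Otherwise both quantities are at most $\expp{-Y_s(v_t)}$,
which is $0$ as $Y_s$ is regular.

Let $\Q^{(s)}$ be the measure on $\Omega_s\times(s,\infty)$ defined by the
right-hand side of \eqref{eq:Q}. Equip it with the $h$-conditioned grafts
attached during $[0,s]$. By \eqref{eq:D} and \eqref{eq:C},
\begin{equation}\label{eq:QL}
\Q^{(s)}\left[F(\omega_{|s})A(Z);\ a<h-s\le b\right]
=\Lambda^s_{a,b}\big(F(\omega_{|s})A(Y)\big).
\end{equation}
Lemma \ref{lem:slice} and \eqref{eq:tele} then give
\begin{equation}\label{eq:law}
\Q^{(s)}[A(Z);\ a<h-s\le b]=\E_\mu[A(X);\ a<H-s\le b].
\end{equation}
In particular, the marginal of $h$ under $\Q^{(s)}$ is the law of $H$
restricted to $(s,\infty)$.

We next check that the measures $\Q^{(s)}$ are consistent. Let $s'=s+z$
with $z>0$, and let $F$ be a function of $\omega_{|s}$ with values in
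$[0,1]$. Consider the sums $S_{m,n}(F)$ at time $s'$, for the interval
$[a,b]$ and the family $v_t\wedge n$. By \eqref{eq:flow}, they equal the
sums at time $s$ for the interval $[a+z,b+z]$ and the family
$V_z(v_{t-z}\wedge n)$. This second family also increases to $v_t$, so
Lemma \ref{lem:slice} applies to both and yields
\[
\Lambda^{s'}_{a,b}(F)=\Lambda^s_{a+z,b+z}(F).
\]
By \eqref{eq:QL}, the image of $\Q^{(s')}$ under restriction of the spine
to $[0,s]$ is $\Q^{(s)}(\,\cdot\,;h>s')$.

For rational $s$, disintegrate $\Q^{(s)}$ with respect to $h$. For
$\P_\mu(H\in dh)$-almost every $h$, we get a projective family of
probability measures on the standard Borel spaces $\Omega_s$, indexed by
the rationals $s<h$. Kolmogorov's theorem provides a law for a spine
indexed by $[0,h)$, and this law is measurable in $h$ by a monotone class
argument. Its integral against $\P_\mu(H\in dh)$ over $(0,\infty)$ is a
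measure $\Q_\mu$ which satisfies \eqref{eq:Q} for rational $s$, and then
for all $s$ by consistency. These identities determine $\Q_\mu$. This
proves (i).

Under $\Q_\mu$ we have a.e. $e_h(\mu)D^h_s>0$ for all $s<h$, so the
$h$-conditioned grafts are well defined along the whole spine. Moreover
$Z_t=0$ for $t\ge h$, and $X_t=0$ for $t\ge H$. Given
$0=s_0<s_1<\dots<s_p<s_{p+1}=\infty$, it is thus enough to compare the
marginals at the times $s_1,\dots,s_i$ on $\{s_i<h\le s_{i+1}\}$, for each
$i$. They agree by \eqref{eq:law}, with $s=s_i$ if $i\ge1$. This proves
(ii).

For (iii), notice that $x\in E_0$ and that $\N_x[X_s\ne0]=v_s(x)$ is
finite. Without the pair (d), the factor $\varepsilon_0(\mu)$ disappears
from \eqref{eq:cond}. By \eqref{eq:N},
\[
k_0(x)=\N_x\left[A(X)\big(\expp{-X_s(g)}-\expp{-X_s(f)}\big)\right].
\]
So Lemma \ref{lem:two} holds with $\N_x$ in place of $\E_\mu$. Under
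$\P_{\delta_x}$, $X_s$ is the sum of a Poisson number of independent terms
with law $\N_x[X_s\in\cdot\,|X_s\ne0]$, and this number is $1$ with
positive probability unless $v_s(x)=0$. Hence $X_s$ is regular
$\N_x$-a.e. The rest of the proof only uses the finite measure
$\N_x[\,\cdot\,;X_s\ne0]$ and its Markov property at time $s$, and is
unchanged. \qed

\subsection{Proof of Corollary \ref{cor:diffuse}}
Assume (R). If $t>t_*(Y_s)$, then $t>t_*(\delta_y)$ for $Y_s$-almost every
$y$, and so $v_{t-}=v_t$ $Y_s$-a.e. The conditional probability
\eqref{eq:C} is therefore $\expp{-Y_s(v_t)}$. The same value is obtained if
$h$-allowed paths are defined with a strict inequality on both sides, or
with a weak inequality on both sides. The three corresponding events are
nested, so they coincide a.e. Weak inequalities give the stated forms of
$e_t$ and $\kappa_t$, by Lemma \ref{lem:E0}. The description of $Z$ follows,
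since the sum of a pair with law $\rK_\nu$ has law $\P_\nu$.

Conversely, assume (i) and (ii). By \eqref{eq:D},
\[
\P_\mu\big(s<H<\infty,\ H-s\le t_*(X_s)\big)
\le\hE_\mu\left[W_s\int n_{\xi_s}(dt)\,\ind_{\{t\le t_*(Y_s)\}}\,
\expp{-Y_s(v_t)}\right].
\]
The exponential vanishes for $t<t_*(Y_s)$, and $n_{\xi_s}$ does not charge
the point $t_*(Y_s)$. This gives \eqref{eq:R}. \qed

\section{The last individual alive}\label{sec:last}

\subsection{Existence and uniqueness}
In this paragraph we assume that $v_t(y)<\infty$ for all $t>0$ and
$y\in E$, so that $E_0=E$. Given $\cf_s$, we can realize $(X_{s+t},t>0)$
as $\sum_iX^i$, where $\sum_i\delta_{(y_i,X^i)}$ is a Poisson measure with
intensity $X_s(dy)\N_y[dX]$. The path $X^i$ is the progeny of an individual
located at $y_i$ at time $s$. Let $N_s$ be the number of indices $i$ such
that $s+H(X^i)=H$.

\begin{prop}\label{prop:last}
$ $
\begin{itemize}
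\item[(i)] Suppose that $t\mapsto v_t(y)$ is continuous for all $y$. If
{\rm (R)} fails, then $\P_\mu(s<H<\infty,\,N_s=0)>0$ for some $s$. If
{\rm (R)} holds, then $N_s=1$ a.s. on $\{s<H<\infty\}$. On that event, if
$y^*$ is the position of this individual, $((X_t,0<t\le s),y^*,H)$ is
distributed as $((Z_t,0<t\le s),\xi_s,h)$ under $\Q_\mu(\,\cdot\,;h>s)$.
\item[(ii)] Suppose that {\rm (R)} holds and $\P_\mu(H=h)>0$. Then
$N_s\to\infty$ as $s\uparrow h$, in probability under
$\P_\mu(\,\cdot\,|H=h)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Given $\cf_s$, the finite heights $H(X^i)$ form a Poisson measure with
intensity $\int X_s(dy)\,n_y$. This intensity is diffuse, and it is finite
on $(t,\infty)$ for $t>t_*(X_s)$. On $\{s<H<\infty\}$ we thus have $N_s=1$
if $H-s>t_*(X_s)$, and $N_s=0$ if $H-s=t_*(X_s)$. Under (R), the Palm
formula shows that the integral of a function $F\ge0$ of the first triple
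is
\[
\E_\mu\left[\int X_s(dy)\int n_y(dt)\,\expp{-X_s(v_t)}F(X,y,s+t)\right].
\]
By \eqref{eq:bias}, this equals
$\hE_\mu[W_s\int n_{\xi_s}(dt)\,\expp{-Y_s(v_t)}F(Y,\xi_s,s+t)]$. We
conclude with \eqref{eq:QL}.

(ii) Let $\Delta_s=X_s(v_{(h-s)-}-v_{h-s})$. Given $\cf_s$ and $\{H=h\}$,
the variable $N_s$ is Poisson with mean $\Delta_s$, conditioned to be
positive. Since $X_s$ is regular, \eqref{eq:H<t} gives
\[
\P_\mu(H<h|\cf_s)=\expp{-\Delta_s}\,\P_\mu(H\le h|\cf_s).
\]
Let $s\uparrow h$ along a sequence. The left-hand side tends a.s. to
$\ind_{\{H<h\}}$. The last factor tends to $\P_\mu(H\le h|\cf_{h-})$, which
is a.s. positive on $\{H\le h\}$. Hence $\Delta_s\to\infty$ a.s. on
$\{H=h\}$.
\end{proof}

\subsection{Motions with transition densities}
The next result requires no smoothness of the branching mechanism.

\begin{prop}\label{prop:ac}
Suppose that {\rm (R)} holds for every $\delta_x$. Suppose also that there
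is a $\sigma$-finite measure $\chi$ on $E$ such that
$\Pi_x(\xi_t\in\cdot\,,\,t<\zeta)\ll\chi$ for all $x$ and $t>0$. Then every
$n_x$ is absolutely continuous.
\end{prop}

\begin{proof}
Let $a>0$ and let $B\subset(a,\infty)$ be a Borel set of Lebesgue measure
$0$. Fubini's theorem gives $\int_0^an_y(B-s)\,ds=0$ for every $y$. So
there is $s\in(0,a)$ such that $n_y(B-s)=0$ for $\chi$-almost every $y$.
Decomposing according to the last interruption before $s$, we see that
$\hPi_x(\xi_s\in\cdot\,,\,s<\zeta)\ll\chi$. Theorem \ref{theo:W} then gives
$\P_{\delta_x}(H\in B)=0$. Since
$\P_{\delta_x}(H\le t)=\expp{-v_t(x)}$, the law of $H$ is equivalent to
$n_x$ on $(t_*(\delta_x),\infty)$. Thus $n_x(B)=0$.
\end{proof}

\subsection{An extinction time with an atom}\label{sec:atom}
Let $E=\R$ and $\xi_t=\xi_0-t$. Consider the local critical mechanism
given, with $\lambda=f(x)$, by
\[
\psi(x,\lambda)=\lambda^{5/4}+\frac2{x^2}\left(\expp{-|x|\lambda}-1+|x|\lambda\right),
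\qquad\psi(0,\lambda)=\lambda^{5/4}+\lambda^2.
\]
It is jointly continuous and of the form \eqref{eq:psi}. By \eqref{eq:u},
$V_t\lambda(x)=y(x)$, where
\[
y'(z)=-\psi(z,y(z))\quad\text{on }[x-t,x],\qquad y(x-t)=\lambda.
\]
Since $\psi(z,y)\ge y^{5/4}$, we get $v_t\le(4/t)^4$. So (H1) holds, and so
does (R).

For $z>0$ we have $\psi(z,2/z)>2/z^2$. Thus $z\mapsto2/z$ is a
supersolution, and it blows up at $0$. Taking $x=t=1$, we get
$V_1\lambda(1)\le2$ for all $\lambda$, that is $v_1(1)\le2$.

We also have $\psi(z,y)\le y^{5/4}+2y/z$, and $z\mapsto16/z^4$ solves
$y'=-y^{5/4}-2y/z$. This function is therefore a subsolution. Taking $x=1$,
$t<1$ and $\lambda\ge16/(1-t)^4$, we get $v_t(1)\ge16$. We conclude that
\[
\P_{\delta_1}(H=1)\ge\expp{-2}-\expp{-16}>0.
\]
In particular, (H1) does not imply (H2). Theorem \ref{theo:main} now
follows from Theorem \ref{theo:W}, Corollary \ref{cor:diffuse},
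Propositions \ref{prop:last} and \ref{prop:ac}, and this example.

\subsection{A population with no last individual}
Condition (R) can fail. Let $E=\{1,2,\dots\}$, with no motion and
$\psi(k,\lambda)=\lambda^{1+1/k}$. This mechanism is of the form
\eqref{eq:psi}, because $\psi(k,1)=1$ and $\expp{-\ell}-1+\ell$ is
comparable to $\ell\wedge\ell^2$. Here $v_t(k)=(k/t)^k$ is finite and
continuous in $t$. For $\mu=\sum_kk^{-k-2}\delta_k$, the sum
$\mu(v_t)=\sum_kk^{-2}t^{-k}$ is finite if and only if $t\ge1$. Hence
$\P_\mu(H=1)>0$, although on this event each type dies strictly before
time $1$. For $s+t<1$ we have $\E_\mu[\expp{-X_s(v_t)}]=0$, so that
$t_*(X_s)\ge1-s$ a.s. Thus (R) fails and, by Corollary
\ref{cor:diffuse}, so does the decomposition.

\section{Proof of Theorem \ref{theo:multi} and Corollary \ref{cor:sim}}
\label{sec:multi}

\subsection{Preliminary computations}\label{sec:prelim}
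Let us check that $v$ is finite; see \cite{cm} for the irreducible case.
We have $\psi_i(\lambda)\ge\psi_{ii}(\lambda_i)-\gamma(i)\max_j\lambda_j$.
So $p(t)=\max_iV_t\lambda(i)$ satisfies $p'\le-\psi_*(p)$ a.e., where
$\psi_*(z)=\min_i\psi_{ii}(z)-\|\gamma\|z$. By \eqref{eq:grey} and
convexity, $\psi_{ii}(z)/z\to\infty$. Hence $\psi_*$ is eventually positive
and $\int^\infty dz/\psi_*(z)<\infty$. This bounds $p(t)$ uniformly in
$\lambda$, for each $t>0$. Therefore $v(t)$ is finite and (R) holds.

Since $v(s+t)=V_sv(t)$, we have $v'=-\psi(v)$. Thus
$n_i(dt)=w_i(t)\,dt$ and
\[
w_i'=-\sum_j\partial_j\psi_i(v)\,w_j.
\]
As $w\ge0$ and $\partial_j\psi_i\le0$ for $j\ne i$, we get
$w_i'\ge-\partial_i\psi_i(v)w_i$. If $w_i(t)=0$, then $w_i$ would vanish on
$(0,t]$, which is impossible since $v_{0+}(i)=\infty$. So $w_i>0$, and we
can set
\begin{equation}\label{eq:q}
q_i=\sum_{j\ne i}|\partial_j\psi_i(v)|\,\frac{w_j}{w_i}
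=(\log w_i)'+\partial_i\psi_i(v).
\end{equation}
The total rate of the jumps \eqref{eq:rate} out of $i$ at time $r$ is
$q_i(h-r)$.

\subsection{The law of the spine}
Corollary \ref{cor:diffuse} applies, with
$\kappa_t(i)=\partial_i\psi_i(v(t))-\gamma(i)$. The extinction time has
density $x\cdot w(h)\,\expp{-x\cdot v(h)}$. By \eqref{eq:Q}, the law of
$\omega_{|s}$ given $h>s$ is therefore
\[
\sum_i\frac{x_iw_i(h)}{x\cdot w(h)}\;
\frac{w_{\xi_s}(h-s)}{w_i(h)}\,D^h_s\;\hPi_i(d\omega).
\]
On the other hand, the marked chain with rates \eqref{eq:rate}, started
from $i$, has on $[0,s]$ the following density with respect to $\hPi_i$:
\[
\exp\Big(\int_0^s\big(\gamma(\xi_r)-q_{\xi_r}(h-r)\big)dr\Big)
\prod_{r_k\le s}\frac{w_{\xi_{r_k}}(h-r_k)}{w_{\xi_{r_k-}}(h-r_k)}\,
\expp{-\nu_k\cdot v(h-r_k)}.
\]
Insert \eqref{eq:q}. On a holding interval $(r,r')$ in state $j$, the term
$(\log w_j)'$ contributes the factor $w_j(h-r')/w_j(h-r)$. The ratios
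telescope, and the density is $D^h_s\,w_{\xi_s}(h-s)/w_i(h)$. So the two
laws agree. Together with the description of the grafts in Corollary
\ref{cor:diffuse}, this proves Theorem \ref{theo:multi}. \qed

\subsection{Simultaneous extinction}
Once $X(\ca)$ vanishes it stays at $0$, so $H_\ca$ can be read at rational
times. Formula \eqref{eq:bias}, with $f=\ind_\ca$ and
$A(X)=\ind_{\{X_s(\ca)=0\}}$, shows that $Y_s(\ca)>0$ a.e. on
$\{\xi_s\in\ca\}$. By \eqref{eq:QL}, the same is true for $Z$. So
$H_\ca=h$ if the spine stays in $\ca$.

Otherwise, the spine is outside $\ca$ from some time $r<h$ on, and the
paths grafted after $r$ put no mass on $\ca$. The paths grafted during
$[0,r]$ all die strictly before $h$. Only finitely many of them are alive
at a given time $s\in(r,h)$, because $v$ is bounded on $[s-r,\infty)$.
Hence $H_\ca<h$.

When $\ca=\{0\}$, the spine stays in $\ca$ if and only if it starts from
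$0$ and never jumps. This gives \eqref{eq:sim} and ends the proof of
Corollary \ref{cor:sim}. \qed

\section{Proof of Theorem \ref{theo:test}}\label{sec:test}

\subsection{Aim}
Write $\Pe=\psi_{00}$, $c=c_0$ and $u(t)=v_t(0)$. We have $v_t(1)=c_1(t)$,
and $u\ge c$ because $H\ge H_\ca$. Set
\[
\Phi(t,\lambda)=\Pe(\lambda)-\psi_0(\lambda,c_1(t))
=\eta_{01}c_1(t)+\int\pi_0(d\ell)\,\expp{-\ell_0\lambda}
\big(1-\expp{-\ell_1c_1(t)}\big).
\]
This function is non-negative, non-increasing and convex in $\lambda$. We
denote by $\Phi'$ its derivative in $\lambda$.

The inequality $z(1-\expp{-z})\le2(\expp{-z}-1+z)$ gives
$\lambda\Pe'(\lambda)\le2\Pe(\lambda)-\alpha_0\lambda$. Since $\Pe$ is
convex and $\Pe(\lambda)/\lambda\to\infty$, we can choose $t_0>0$ such that
\begin{equation}\label{eq:comp}
0<\Pe(\lambda)\le\lambda\Pe'(\lambda)\le3\Pe(\lambda)
\qquad\text{for }\lambda\ge c(t_0).
\end{equation}
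Condition \eqref{eq:test} states that
\[
I=\int_0^{t_0}\left(\frac{\Phi(t,c(t))}{c(t)}+|\Phi'(t,c(t))|\right)dt
\]
is finite. By \eqref{eq:sim}, we have to show that this is equivalent to
$\int_0^{t_0}q_0(t)\,dt<\infty$.

\subsection{A test in terms of $u$}
On $(0,t_0]$, let $\delta(t)=\Phi(t,u(t))/\Pe(u(t))$. Then
$w_0=-u'=(1-\delta)\Pe(u)$, so that $0\le\delta<1$ and
\begin{equation}\label{eq:log}
(\log\Pe(u))'=-(1-\delta)\Pe'(u),\qquad(\log\Pe(c))'=-\Pe'(c).
\end{equation}
As $\partial_0\psi_0(v)=\Pe'(u)+|\Phi'(t,u)|$, formula \eqref{eq:q} becomes
\[
q_0=(\log(1-\delta))'+\delta\,\Pe'(u)+|\Phi'(t,u)|.
\]
Let $J$ be the integral over $(0,t_0]$ of the last two terms. For
$0<a<t_0$,
\[
\int_a^{t_0}q_0\,dt=\log\frac{1-\delta(t_0)}{1-\delta(a)}
+\int_a^{t_0}\big(\delta\,\Pe'(u)+|\Phi'(t,u)|\big)\,dt.
\]
The logarithm is bounded from below, so $\int_0^{t_0}q_0\,dt<\infty$
implies $J<\infty$. Conversely, \eqref{eq:log} and $u(0+)=\infty$ give
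$\int_0^{t_0}\Pe'(u)\,dt=\infty$. So $J<\infty$ forces
$\liminf_{a\to0}\delta(a)=0$. Since $q_0\ge0$, we then get
$\int_0^{t_0}q_0\,dt<\infty$.

\subsection{Conclusion}
It remains to prove that $I$ and $J$ are finite together. By
\eqref{eq:comp},
\begin{equation}\label{eq:sand}
\Phi(t,u)/u\le\delta\,\Pe'(u)\le3\,\Phi(t,u)/u.
\end{equation}
As $u\ge c$, and as $\Phi$ and $|\Phi'|$ are non-increasing in $\lambda$,
we get $J\le3I$.

Now assume $J<\infty$. We have
$\int_{u(t)}^\infty dz/\Pe(z)=\int_0^t(1-\delta(r))\,dr$, and hence
$\int_{c(t)}^{u(t)}dz/\Pe(z)=\int_0^t\delta(r)\,dr$. The function $\Pe(z)/z$
is non-decreasing and $u$ is non-increasing. With \eqref{eq:sand}, this
gives, for $t\le t_0$,
\[
\log\frac{u(t)}{c(t)}\le\frac{\Pe(u(t))}{u(t)}\int_0^t\delta(r)\,dr
\le\int_0^t\frac{\Phi(r,u(r))}{u(r)}\,dr\le J.
\]
By \eqref{eq:comp}, it follows that $0\le\log(\Pe(u)/\Pe(c))\le3J$.
Integrating \eqref{eq:log}, we obtain
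\[
\int_0^{t_0}\big(\Pe'(u)-\Pe'(c)\big)\,dt\le4J.
\]
The function $\lambda\mapsto\psi_0(\lambda,c_1(t))$ is convex, so its
derivative $\Pe'+|\Phi'|$ is non-decreasing. Therefore
\[
|\Phi'(t,c)|\le|\Phi'(t,u)|+\Pe'(u)-\Pe'(c),
\]
and $\int_0^{t_0}|\Phi'(t,c)|\,dt\le5J$. Finally, the convexity of $\Phi$
gives $\Phi(t,c)\le\Phi(t,u)+(u-c)|\Phi'(t,c)|$. Since $u\le\expp{J}c$, we
deduce that
\[
\frac{\Phi(t,c)}{c}\le\expp{J}\left(\frac{\Phi(t,u)}{u}+|\Phi'(t,c)|\right),
\]
and the right-hand side is integrable on $(0,t_0]$. Thus $I<\infty$, and
Theorem \ref{theo:test} is proved. \qed

\begin{thebibliography}{9}

\bibitem{ad}
R.~Abraham and J.-F.~Delmas.
Williams' decomposition of the L\'evy continuum random tree and
simultaneous extinction probability for populations with neutral
mutations.
\emph{Stochastic Process. Appl.}, 119:1124--1143, 2009. arXiv:0704.1475.

\bibitem{cm}
L.~Chaumont and M.~Marolleau.
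Extinction times of multitype continuous-state branching processes.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59, 2023.
arXiv:2109.02912.

\bibitem{dh}
J.-F.~Delmas and O.~H\'enard.
A Williams' decomposition for spatially dependent superprocesses.
\emph{Electron. J. Probab.}, 18, 2013. arXiv:1106.3710.

\bibitem{gk}
J.~Geiger and G.~Kersting.
The Galton--Watson tree conditioned on its height.
In \emph{Probability Theory and Mathematical Statistics (Vilnius, 1998)},
pages 277--286, 1999.

\bibitem{kp}
A.~E.~Kyprianou and S.~Palau.
Extinction properties of multi-type continuous-state branching processes.
\emph{Stochastic Process. Appl.}, 128, 2018. arXiv:1604.04129.

\bibitem{li}
Z.~Li.
\emph{Measure-Valued Branching Markov Processes}.
Springer, 2011.

\bibitem{rsy}
Y.-X.~Ren, R.~Song and T.~Yang.
Spine decomposition and $L\log L$ criterion for superprocesses with
non-local branching mechanisms. arXiv:1609.02257.

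\bibitem{rsz}
Y.-X.~Ren, R.~Song and R.~Zhang.
Williams decomposition for superprocesses.
\emph{Electron. J. Probab.}, 23, 2018. arXiv:1609.03265.

\bibitem{w}
D.~Williams.
Path decomposition and continuity of local time for one-dimensional
diffusions, I.
\emph{Proc. London Math. Soc. (3)}, 28:738--768, 1974.

\end{thebibliography}

\end{document}
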